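\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Synchronisation criteria for competing types in preferential attachment graphs with many communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the two-type preferential attachment model with community structure of Haslegrave, Jordan and Yarrow. For any number of communities, we determine exactly which structures allow convergence to different limits under a type assignment rule with a single fixed point. For an irreducible structure without duplicate communities, this is possible if and only if the attachment probabilities induce, on some set of communities, a Markov chain with negative determinant. The criterion was previously known for two communities, and it disproves a conjectured eigenvalue condition.

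A symmetric structure excludes different limits if and only if it is positive semidefinite. We show that this also characterises almost sure synchronisation when the structure is balanced or the rule is monotone, but not in general.

We also remove the linear stability hypothesis from the known result on weakly interacting communities, classify the rules that synchronise on every irreducible structure with positive diagonal, and give an example with only two communities which almost surely does not converge.

\medskip
\noindent\textbf{Keywords:} preferential attachment; vertex types; community structure; synchronisation; stochastic approximation
\end{abstract}

\section{Introduction}

Antunovi\'c, Mossel and R\'acz \cite{AMR} studied preferential attachment graphs in which each arriving vertex becomes red or blue by applying a fixed rule to the types of its neighbours. The rule is encoded by a polynomial $R$, and the proportion of red converges almost surely to a fixed point of $R$. Haslegrave, Jordan and Yarrow \cite{HJY} ran this process on a graph with finitely many communities, using the model of Jordan \cite{Jordan}, in which a matrix $A$ records how attractive the communities are to one another. They asked when the communities \emph{synchronise}, meaning that their proportions of red converge to a common limit.

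Three answers are given in \cite{HJY}. If $R$ has two linearly stable fixed points, weakly interacting communities can converge to different limits. The rules that synchronise on every structure are identified, apart from a set of measure zero. Finally, for two communities, every rule with a single fixed point synchronises if $\det A\ge0$, while some such rule can produce different limits if $\det A<0$. The corresponding condition for more communities is posed as an open problem, with the possible conjecture that all eigenvalues of $A$ should have non-negative real part.

The main purpose of this paper is to address that problem. We will give (Theorem \ref{criterion}) a necessary and sufficient condition, valid for every structure, for different limits to be impossible under all rules with a single fixed point. It is a finite list of determinant inequalities. It shows that the conjecture is false, and indeed that no condition on the eigenvalues of $A$ can be correct (Proposition \ref{spectrum}).

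To deduce synchronisation one must also exclude oscillation. We will give two sufficient conditions for this (Theorem \ref{sufficient}), and use them to prove the conjecture for symmetric $A$ when the structure is balanced or the rule is monotone (Theorem \ref{symmetric}). These extra hypotheses cannot simply be dropped: we construct (Theorem \ref{oscillation}) three communities with a positive definite matrix which can oscillate for ever. Thus the two-community dichotomy splits into two different questions once there are three communities. We settle the question of different limits completely. For almost sure synchronisation we obtain exact criteria only in certain classes of structures, and the general case remains open.

We will also sharpen the other two answers of \cite{HJY}. Weakly interacting communities with an irreducible structure can fail to synchronise precisely when $R$ has at least two stable fixed points, whether or not they are linearly stable (Theorem \ref{weak}). We classify, with no exceptional set, the rules that synchronise on every irreducible structure with positive diagonal (Theorem \ref{rules}). Lastly, we answer another question from \cite{HJY} by showing that two communities are enough for non-convergence (Proposition \ref{twocomm}).

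Synchronisation of linearly reinforced processes was studied by Dai Pra, Louis and Minelli \cite{DLM} and by Aletti, Crimaldi and Ghiglietti \cite{ACG}. Crimaldi, Louis and Minelli \cite{CLM} treat increasing non-linear reinforcement with a mean-field interaction, and Haslegrave and Jordan \cite{HJ} found non-convergence with three types in one community. Several of our tools come from other fields. The determinant expansion behind Theorem \ref{criterion} is classical in the theory of non-linear circuits; see Sandberg and Willson \cite{SW} and Willson \cite{Willson}. What is new here is its use with a single non-linearity shared by all coordinates, and the construction of a rule with a stable limit whenever it fails. Our Lyapunov functions are of the types associated with the Popov criterion \cite[Chapter 7]{Khalil} and with Hopfield networks \cite{Hopfield}, and Theorem \ref{oscillation} is built around a relaxation oscillator of the kind in \cite{FitzHugh}.

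Section \ref{sect:def} describes the model and Section \ref{sect:results} states the results, which are proved in Section \ref{sect:proofs}. Section \ref{sect:examples} applies them to some examples.

\section{Definitions and notation}\label{sect:def}

\subsection{Graph model}

The set of communities is $S=\{1,\ldots,N\}$. A \emph{structure} consists of a probability vector $\mu$ on $S$ with positive entries and a non-negative matrix $A=(\alpha_{i,j})_{i,j\in S}$ with no zero column. Fix an integer $m\ge1$ and an initial graph $G_0$ without isolated vertices. To obtain $G_{t+1}$ from $G_t$, we add a vertex and place it in community $j$ with probability $\mu_j$. It then chooses $m$ neighbours independently, a vertex $v$ of community $i$ being chosen with probability proportional to $\alpha_{i,j}\deg_{G_t}(v)$. We write $2m(t+n_0)$ for the number of edge-ends in $G_t$, and $Y^{(t)}_i$ for the proportion of them that lie in community $i$.

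By \cite[Proposition 3.1]{Jordan} (see also \cite[Lemma 4.1]{HJY}), $Y^{(t)}$ converges almost surely to the unique probability vector $\nu$ satisfying
\begin{equation}\label{nu}
2\nu=\mu+\mu P,\qquad\text{where}\quad P_{i,j}=\frac{\alpha_{j,i}\nu_j}{\sum_k\alpha_{k,i}\nu_k}.
\end{equation}
The matrix $P$ is stochastic: $P_{i,j}$ is the limiting probability that an edge sent from community $i$ lands in community $j$. It is irreducible, or has positive diagonal, exactly when $A$ does. Note that $\nu_i\ge\mu_i/2$, and put
\[c_i=\frac{\mu_i}{2\nu_i}.\]
The structure is \emph{balanced} if $\nu=\mu$, so that each community asymptotically receives as many edges as it sends. This holds, for instance, if $A$ is symmetric and $A\mu$ is a constant vector.

\subsection{Type assignment}

A \emph{rule} consists of the integer $m$ and numbers $p_0,\ldots,p_m\in[0,1]$. A new vertex with $k$ red neighbours, counted with multiplicity, becomes red with probability $p_k$ and blue otherwise. We assume that every community of $G_0$ contains both colours. The polynomial of the rule is
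\[R(z)=\sum_{k=0}^m\binom mk p_kz^k(1-z)^{m-k}\qquad(0\le z\le1).\]
We extend $R$ to a continuous function on $\RR$ which is constant on $(-\infty,0]$ and on $[1,\infty)$.

The rule is \emph{linear} if $R(z)=z$ on $[0,1]$, \emph{monotone} if $R$ is monotone, and \emph{simple} if $R$ has exactly one fixed point. A fixed point is \emph{stable} if $R(z)-z$ changes sign there from positive to negative, and \emph{linearly stable} if also $R'<1$ there. A non-linear rule has at least one stable fixed point. It has exactly one, $z^*$, if and only if $(R(z)-z)(z-z^*)\le0$ for all $z$.

Let $Z^{(t)}_i$ be the proportion of the edge-ends in community $i$ of $G_t$ that are at red vertices, and let $\one$ be the all-ones vector. The process \emph{synchronises} if $Z^{(t)}$ converges to a multiple of $\one$, and has \emph{different limits} if $Z^{(t)}$ converges to any other vector.

\section{Results and open problems}\label{sect:results}

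For a square matrix $Q$ and a set $I$ of its indices, let $\Delta_I(Q)$ be the determinant of the matrix whose $i$th row is that of $Q$ if $i\in I$, and that of $\Id-Q$ if $i\notin I$. If two rows of $Q$ are equal, we may \emph{merge} the two indices by deleting one of these rows and replacing the two corresponding columns by their sum. A \emph{reduction} of $Q$ is obtained by merging until all rows are distinct.

We call $P$ \emph{totally assortative} if, for each communicating class $K$ of $P$, a reduction $Q$ of the block $P_{K,K}$ satisfies
\[\Delta_I(Q)\ge0\quad\text{for all }I.\]
The choice of reduction does not matter, as Lemma \ref{sector} will show. Our main result is the following.

\begin{theorem}\label{criterion}
Consider any structure, with any number of communities.
\begin{enumerate}
\item If $P$ is totally assortative, then for every simple rule, with fixed point $z^*$, the probability that $Z^{(t)}$ converges to a limit other than $z^*\one$ is zero.
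\item If $P$ is not totally assortative, then there are a simple rule and a non-constant vector $w$ such that $Z^{(t)}\to w$ with positive probability.
\end{enumerate}
\end{theorem}

\begin{remark}\label{induced}
Suppose that $A$ is irreducible and no two of its columns are proportional, so that $P$ is its own reduction. For non-empty $I\subseteq S$, with complement $J$, the Markov chain with matrix $P$, observed only when it is in $I$, has transition matrix
\[P^I=P_{I,I}+P_{I,J}(\Id-P_{J,J})^{-1}P_{J,I}\]
(see \cite{Meyer}). Taking a Schur complement gives $\Delta_I(P)=\det(\Id-P_{J,J})\det P^I$. The first factor is positive, and $\Delta_\emptyset(P)=0$. So \emph{$P$ is totally assortative if and only if every induced chain $P^I$ has non-negative determinant}. For $N=2$ this is the condition $\det A\ge0$ of \cite[Theorem 3.7]{HJY}.
\end{remark}

In particular, the eigenvalue condition suggested after \cite[Problem 3.14]{HJY} is not sufficient, and cannot be replaced by another condition on the spectrum of $A$.

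\begin{proposition}\label{spectrum}
There are two $3\times3$ matrices with the same real, positive eigenvalues such that the following holds for every $\mu$. With the first matrix every simple rule synchronises almost surely, while with the second some simple rule has different limits with positive probability.
\end{proposition}

Theorem \ref{criterion} does not assert that a limit exists. The next result gives two conditions under which it does.

\begin{theorem}\label{sufficient}
Let the rule be simple, with fixed point $z^*$. Then $Z^{(t)}\to z^*\one$ almost surely if either of the following holds.
\begin{enumerate}
\item $P_{i,i}\ge\frac12$ for all $i$.
\item There are $\pi_1,\ldots,\pi_N>0$ such that, for all $x\in\RR^N$ and $y=Px$,
\begin{equation}\label{popov}
\sum_i\pi_i(x_i-y_i)y_i\ge0\qquad\text{and}\qquad\sum_i\pi_ic_i^{-2}x_iy_i\ge0.
\end{equation}
\end{enumerate}
\end{theorem}

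For a balanced structure all the $c_i$ equal $\frac12$, and the second inequality in \eqref{popov} follows from the first. This leads to an exact criterion for symmetric matrices.

\begin{theorem}\label{symmetric}
Let $A$ be symmetric and let $\mu$ be arbitrary.
\begin{enumerate}
\item $P$ is totally assortative if and only if $A$ is positive semidefinite.
\item If $A$ is positive semidefinite and the rule is simple, then the process synchronises almost surely, provided that the structure is balanced or the rule is monotone.
\item If $A$ is not positive semidefinite, then some simple monotone rule has different limits with positive probability.
\end{enumerate}
\end{theorem}

One might expect the proviso in part 2 to be unnecessary, as it is for two communities by \cite[Theorem 3.7]{HJY}. This already fails for three.

\begin{theorem}\label{oscillation}
There are a structure with three communities, in which $A$ is symmetric and positive definite with positive entries, and a simple rule, such that with positive probability $Z^{(t)}$ does not converge and $\liminf_{t\to\infty}(Z^{(t)}_2-Z^{(t)}_3)>0$.
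\end{theorem}

We now turn to rules which need not be simple. The linear rule synchronises on every irreducible structure by \cite[Theorem 3.10]{HJY}, so we exclude it. Given a matrix $A_1$ with positive diagonal, let $A_\theta$ be obtained by multiplying its off-diagonal entries by $\theta>0$.

\begin{theorem}\label{weak}
Fix a non-linear rule, $\mu$ and $A_1$.
\begin{enumerate}
\item Let $\zeta_1,\ldots,\zeta_N$ be stable fixed points of $R$, and let $\eps>0$. For all sufficiently small $\theta$ there is a vector $w$, with $|w_i-\zeta_i|<\eps$ for all $i$, such that for the matrix $A_\theta$ we have $Z^{(t)}\to w$ with positive probability.
\item If $R$ has only one stable fixed point, then the process synchronises almost surely on every irreducible structure with $P_{i,i}\ge\frac12$ for all $i$.
\end{enumerate}
Consequently, if $N\ge2$, $A_1$ is irreducible and $\theta$ is sufficiently small, then synchronisation is almost sure if and only if $R$ has only one stable fixed point.
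\end{theorem}

Part 1 was proved for linearly stable fixed points in \cite[Theorem 3.1]{HJY}; for other stable fixed points, that paper bounds $Z^{(t)}$ but does not show convergence. Part 2 strengthens \cite[Proposition 3.3]{HJY}, which excludes different limits but not oscillation.

Our next result is a counterpart of \cite[Theorems 3.4 and 3.6]{HJY}. It concerns a smaller class of structures, but covers every rule.

\begin{theorem}\label{rules}
For a non-linear rule, the following are equivalent.
\begin{enumerate}[(i)]
\item The process synchronises almost surely on every irreducible structure with positive diagonal.
\item The process synchronises almost surely for $\mu=(\frac12,\frac12)$ and every symmetric $2\times2$ matrix $A$ with positive entries.
\item There are no $u,v\in[0,1]$ with $R(u)<\min\{u,v\}$ and $R(v)>\max\{u,v\}$.
\end{enumerate}
\end{theorem}

Finally, we answer \cite[Problem 3.13]{HJY}, which asks whether non-convergence can have positive probability with two types and two communities.

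\begin{proposition}\label{twocomm}
Let $\mu=(\frac12,\frac12)$ and $A=\begin{pmatrix}1&3\\3&1\end{pmatrix}$. There is a simple rule for which $Z^{(t)}$ almost surely does not converge.
\end{proposition}

\subsection{Open problems}

\begin{problem}
For $N\ge3$, which totally assortative structures synchronise almost surely under every simple rule?
\end{problem}

This is the part of \cite[Problem 3.14]{HJY} that we leave open. Theorems \ref{symmetric} and \ref{oscillation} show that the answer is not ``all of them'', even for symmetric matrices.

\begin{problem}
What are the smallest values of $m$ for which Theorem \ref{oscillation} and Proposition \ref{twocomm} hold?
\end{problem}

Our rules come from polynomial approximation, and we have not estimated their degrees.

\section{Proofs}\label{sect:proofs}

\subsection{Stochastic approximation}

As in \cite{AMR,HJY}, we compare the process with a differential equation. For $z\in\RR^N$ put
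\[F_i(z)=c_i\bigl(R((Pz)_i)-z_i\bigr).\]
The vector field $F$ is Lipschitz, and we write $\Phi$ for its flow. All norms are maximum norms. An \emph{$\eta$-solution} is a locally Lipschitz path $z:[0,\infty)\to\RR^N$ with $\|\dot z-F(z)\|\le\eta$ almost everywhere. Let $L$ be the set of limit points of $Z^{(t)}$.

\begin{lemma}\label{approx}
\begin{enumerate}[(i)]
\item Almost surely, $L$ is non-empty and compact, $\Phi_\tau(L)=L$ for all $\tau\in\RR$, and no relatively open set $U\subset L$ with $\emptyset\ne U\ne L$ satisfies $\Phi_1(\overline U)\subseteq U$.
\item Let $w\in[0,1]^N$, and suppose that either $F(w)=0$ or $0<p_k<1$ for all $k$. For each $\eta>0$, with positive probability $L$ is the set of limit points of an $\eta$-solution starting within distance $\eta$ of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF_t$ be the history up to time $t$, let $\gamma_t=1/(t+n_0)$, and define $P^{(t)}$ as in \eqref{nu} with $Y^{(t)}$ in place of $\nu$. Suppose that step $t+1$ adds $D_i$ edge-ends to community $i$, of which $D_i'$ are red. Then
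\[Z^{(t+1)}_i-Z^{(t)}_i=\frac{D_i'-Z^{(t)}_iD_i}{2m(t+n_0)Y^{(t)}_i+D_i}.\]
A neighbour chosen in community $i$ is red with probability $Z^{(t)}_i$. So only the edge-ends at the new vertex contribute to the conditional mean of the numerator, which is
\[m\mu_i\bigl(R((P^{(t)}Z^{(t)})_i)-Z^{(t)}_i\bigr).\]
Let $\xi^{(t+1)}_i$ be the numerator minus this mean, divided by $2m\nu_i$. These are bounded martingale differences. Whenever $Y^{(t)}$ is close to $\nu$, we have
\[Z^{(t+1)}-Z^{(t)}=\gamma_t\bigl(F(Z^{(t)})+\xi^{(t+1)}+O(\|Y^{(t)}-\nu\|+\gamma_t)\bigr),\]
with a deterministic implied constant.

The series $E^{(t)}=\sum_{s\ge t}\gamma_s\xi^{(s+1)}$ converges almost surely, and Doob's inequality gives
\begin{equation}\label{doob}
\EE\Bigl(\sup_{s\ge t}\|E^{(s)}\|^2\Bigm|\cF_t\Bigr)=O(1/t).
\end{equation}
Interpolate the points $Z^{(t)}+E^{(t)}$ linearly, allowing time $\gamma_t$ for the step from $t$ to $t+1$. The resulting path $z$ has limit set $L$, and during that step
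\begin{equation}\label{error}
\|\dot z-F(z)\|=O\bigl(\|Y^{(t)}-\nu\|+\|E^{(t)}\|+\gamma_t\bigr).
\end{equation}
This tends to zero almost surely, so by Gronwall's inequality $z$ is a bounded asymptotic pseudotrajectory of $\Phi$. The limit set of such a path is compact and invariant, and the flow restricted to it has no proper attractor \cite[Theorem 5.7 and Proposition 5.3]{Benaim}. A set $U$ as in (i) would contain such an attractor \cite[Lemma 5.2]{Benaim}. This proves (i).

For (ii), fix $t_0$ and define a new law $\QQ$ by changing the first $t_0$ steps. The communities of the new vertex and of its neighbours are sampled as usual. Each neighbour in community $j$ is then independently taken to be red with probability $w_j$, and is chosen within its community and colour in proportion to degree. If $F(w)=0$, the new vertex is coloured by the rule; otherwise it is red with probability $w_i$, where $i$ is its community. Our assumptions on $G_0$ and on $w$ ensure that $\QQ$ is absolutely continuous with respect to the true law. The process $Y$ has the same distribution under both.

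During the modified steps, the conditional mean of $D_i'-w_iD_i$ is either zero or equal to $m\mu_i(R((P^{(t)}w)_i)-w_i)$, which tends to zero when $F(w)=0$. By the law of large numbers for bounded martingale differences, $\|Z^{(t_0)}-w\|\to0$ in $\QQ$-probability as $t_0\to\infty$. From time $t_0$ onwards, \eqref{doob} and \eqref{error} hold under $\QQ$. So for large $t_0$ the part of $z$ after step $t_0$ has the required properties with positive $\QQ$-probability, and therefore with positive probability.
\end{proof}

By invariance, any limit of $Z^{(t)}$ is almost surely a zero of $F$. Similarly, $F_i(z)=0$ at any $z\in L$ where the $i$th coordinate attains its maximum or minimum over $L$. Note also that all zeros of $F$ lie in $[0,1]^N$.

\begin{lemma}\label{stablezero}
If $w$ is an asymptotically stable zero of $F$, then $Z^{(t)}\to w$ with positive probability.
\end{lemma}

\begin{proof}
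Take a closed ball $B$ about $w$ within its basin of attraction. Choose a smaller closed ball $B'$ about $w$ whose forward orbits stay in the interior of $B$, and $T>0$ such that $\Phi_T(B')$ lies in the interior of $B'$. Applying Gronwall's inequality on successive intervals of length $T$ shows that, for small $\eta$, every $\eta$-solution starting in $B'$ stays in $B$. So $L\subseteq B$ with positive probability. The only non-empty compact invariant subset of $B$ is $\{w\}$.
\end{proof}

\subsection{Constructing rules}

A \emph{sector function} is a bounded continuous $f:\RR\to\RR$ with $yf(y)<y^2$ for all $y\ne0$; necessarily $f(0)=0$. We apply such functions to vectors coordinatewise. For a simple rule with fixed point $z^*$, the function $f(y)=R(z^*+y)-z^*$ is a sector function. In the coordinates $x=z-z^*\one$, the equation $\dot z=F(z)$ becomes
\begin{equation}\label{ode}
\dot x_i=c_i\bigl(f(y_i)-x_i\bigr),\qquad y=Px.
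\end{equation}
The notation $y=Px$ is used throughout. Conversely, equations of this form can be approximated using simple rules.

\begin{lemma}\label{bernstein}
Let $f$ be a $C^1$ sector function with $f'(0)<1$, and suppose that $|f|<M/2$ on $[-M/2,M/2]$. For large $m$, the numbers
\[p_k=\tfrac12+M^{-1}f\bigl(M(\tfrac km-\tfrac12)\bigr)\]
lie in $(0,1)$ and define a simple rule, which is monotone if $f$ is. As $m\to\infty$, its vector field $F$, written in the coordinates $x=M(z-\frac12\one)$, converges in $C^1([-M/2,M/2]^N)$ to that of \eqref{ode}.
\end{lemma}

\begin{proof}
Here $R$ is the $m$th Bernstein polynomial of $R_0(z)=\frac12+M^{-1}f(M(z-\frac12))$. Bernstein polynomials preserve monotonicity, and those of a $C^1$ function converge to it in $C^1([0,1])$; see \cite[Chapter 1]{Lorentz}. The only fixed point of $R_0$ is $\frac12$, and $R_0'(\frac12)<1$, so $R$ has exactly one fixed point for large $m$.
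\end{proof}

\subsection{Proofs of Theorem \ref{criterion} and Proposition \ref{spectrum}}

We will use the following observation. Given finitely many pairs $(y_i,x_i)$, with the $y_i$ distinct and $y_i(y_i-x_i)>0$, there is a smooth sector function which equals $x_i$ near each $y_i$ and vanishes near $0$. Indeed, take $\sum_ix_i\psi_i$, where the $\psi_i$ are smooth $[0,1]$-valued functions with small disjoint supports and $\psi_i=1$ near $y_i$.

\begin{lemma}\label{sector}
The matrix $P$ is totally assortative if and only if, for every sector function $f$, the only solution of $x=f(Px)$ is $x=0$.
\end{lemma}

\begin{proof}
For a square matrix $Q$ and $D=\diag(d_i)$, expanding by rows gives
\begin{equation}\label{expand}
\det(\Id-Q+DQ)=\sum_I\Delta_I(Q)\prod_{i\in I}d_i.
\end{equation}
This equals $1$ when $D=\Id$. If all $\Delta_I(Q)\ge0$, it is therefore positive whenever all $d_i>0$. If some $\Delta_I(Q)<0$, it is negative when $d_i=\lambda$ on $I$ and $d_i=1/\lambda$ off $I$, for $\lambda$ large. In that case it vanishes for some choice of positive $d_i$.

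Suppose that $P$ is totally assortative and $x=f(Px)$ with $x\ne0$. Choose a communicating class $K$ such that $x$ is not identically zero on $K$, but vanishes on every other class accessible from $K$. Then $x_K=f(P_{K,K}x_K)$. Indices with equal rows have equal coordinates, so the solution survives each merger. This gives a non-zero solution of $x=f(Qx)$ for the reduction $Q$. Since $f$ is a sector function, we can write $f((Qx)_i)=(1-d_i)(Qx)_i$ with $d_i>0$. Then $(\Id-Q+DQ)x=0$, which contradicts the positivity of \eqref{expand}.

Conversely, suppose that $\Delta_I(Q)<0$ for a reduction $Q$ of some $P_{K,K}$. Merging preserves irreducibility, so $Q$ is irreducible. In this paragraph write $y=Qx$. A non-zero vector in the kernel of $\Id-Q+DQ$, with all $d_i>0$, satisfies $y_i-x_i=d_iy_i$. Hence
\begin{equation}\label{signs}
\text{for each $i$, either } x_i=y_i=0 \text{ or } y_i(y_i-x_i)>0.
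\end{equation}
Among the non-zero vectors satisfying \eqref{signs}, choose one for which $U=\{i:y_i\ne0\}$ is maximal; this set is non-empty. If some index is missing from $U$, irreducibility gives $i\notin U$ and $j\in U$ with $Q_{i,j}>0$. Change $x_j$ slightly. The strict inequalities on $U$ persist, and each $k\notin U$ has $x_k=0$, so satisfies \eqref{signs} whatever the value of $y_k$. But now $y_i\ne0$, contradicting maximality. Thus $y_i(y_i-x_i)>0$ for every $i$. This is an open condition and the rows of $Q$ are distinct, so after a further perturbation the $y_i$ are distinct.

The observation above now gives a sector function $f$ with $x=f(Qx)$. Undoing the mergers gives a non-zero solution of $x_K=f(P_{K,K}x_K)$. Put $x_i=0$ for every $i$ from which $K$ is not accessible, and let $T$ be the set of remaining indices outside $K$. No index outside $T$ has access to $T$, so $x_i=f((Px)_i)$ holds for all $i\notin T$, whatever the value of $x_T$. Since $f$ is bounded and continuous, Brouwer's theorem gives a value of $x_T$ for which it holds on $T$ as well.
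\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Any limit is almost surely a zero of $F$, so part 1 follows from \eqref{ode} and Lemma \ref{sector}.

For part 2, Lemma \ref{sector} gives a sector function $f$ and a non-zero solution of $x=f(Px)$. The vector $x$ is not constant, because $0$ is the only fixed point of $f$. By the observation above, we may replace $f$ by a smooth sector function which has the same values at $0,y_1,\ldots,y_N$ and is constant near each of these points. Then $x$ is a stationary point of \eqref{ode} with Jacobian $-\diag(c_i)$. Apply Lemma \ref{bernstein} with $M>2\sup|f|$. Linearly stable stationary points persist under $C^1$-small perturbations, so for large $m$ the field $F$ has a linearly stable zero $w$ close to $\frac12\one+x/M$. This vector is not constant, and Lemma \ref{stablezero} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{spectrum}]
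The matrix
\[A=\begin{pmatrix}0&1&0\\0&2&1\\1&0&2\end{pmatrix}\]
has characteristic polynomial $(\lambda-1)(\lambda^2-3\lambda+1)$, whose roots are real and positive. For any $\mu$, the chain $P$ always moves from $1$ to $3$, moves from $3$ to $2$ or stays put, and moves from $2$ to $1$ or stays put. Hence
\[P^{\{1,2\}}=\begin{pmatrix}0&1\\P_{2,1}&P_{2,2}\end{pmatrix},\]
which has negative determinant. Remark \ref{induced} and Theorem \ref{criterion} give different limits for some simple rule. The diagonal matrix with the same eigenvalues has $P=\Id$, and is covered by part 1 of Theorem \ref{sufficient}, proved next.
\end{proof}

\subsection{Proofs of Theorems \ref{sufficient} and \ref{symmetric}}

We work in the coordinates of \eqref{ode}, where the aim is to show that $L=\{0\}$. We use the following form of LaSalle's principle. Suppose that $V$ is continuous on $L$ and non-increasing along orbits, and that $x\equiv0$ is the only possible orbit in $L$ along which $V$ is constant. Then $L=\{0\}$. Indeed, $V$ is constant on the forward limit set and on the backward limit set of any orbit in $L$, so both sets equal $\{0\}$. It follows that $V$ is constant along the orbit itself.

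\begin{proof}[Proof of Theorem \ref{sufficient}]
For part 1, choose $x\in L$ and $i$ to maximise $|x_i|$, so that $x_i=f(y_i)$. Suppose that $x_i>0$; the case $x_i<0$ is symmetric. Since $P_{i,i}\ge\frac12$, we have $0\le y_i\le x_i$. If $y_i=0$ then $f(y_i)=0$, and otherwise $f(y_i)<y_i$. Either way $f(y_i)<x_i$, a contradiction.

For part 2, put
\[V(x)=\sum_i\frac{\pi_i}{c_i}\Bigl(x_iy_i-\int_0^{y_i}f(s)\,ds\Bigr).\]
Using $f(y_i)-x_i=\dot x_i/c_i$, we obtain
\begin{align*}
\dot V&=\sum_i\frac{\pi_i}{c_i}\bigl(\dot x_iy_i+(x_i-f(y_i))\dot y_i\bigr)\\
&=\sum_i\pi_iy_i\bigl(f(y_i)-y_i\bigr)-\sum_i\pi_i(x_i-y_i)y_i-\sum_i\pi_ic_i^{-2}\dot x_i\dot y_i.
\end{align*}
The last two sums are non-negative, by \eqref{popov} applied to $x$ and to $\dot x$. The first is negative unless $y=0$. So $V$ is non-increasing, and an orbit along which it is constant has $y\equiv0$. Such an orbit satisfies $\dot x_i=-c_ix_i$, and is bounded in both time directions only if $x\equiv0$.
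\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
Put $\pi_i=\nu_i(A\nu)_i$, so that $\pi_iP_{i,j}=\nu_i\alpha_{i,j}\nu_j$. Then $P$ is self-adjoint for the inner product $\langle x,x'\rangle=\sum_i\pi_ix_ix_i'$, and its eigenvalues lie in $[0,1]$ if and only if $A$ is positive semidefinite.

Suppose that $A$ is not positive semidefinite, and take $x\ne0$ with $Px=\lambda x$ for some $\lambda<0$. The points $(y_i,x_i)$ lie on a line of negative slope through the origin. So there is a smooth, bounded, non-increasing $f$ with $f(0)=0$ and $f(y_i)=x_i$, which is constant near $0$ and near each $y_i$. This is a sector function, so $P$ is not totally assortative. The proof of Theorem \ref{criterion}, with this $f$, gives part 3.

Now let $A$ be positive semidefinite. Then $\langle x-Px,Px\rangle\ge0$ for all $x$. If $x=f(Px)$ for a sector function $f$, each term $\pi_i(x_i-y_i)y_i$ is negative unless $y_i=0$. Hence $y=0$ and $x=0$, which completes part 1. If the structure is balanced then \eqref{popov} holds, and Theorem \ref{sufficient} applies.

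It remains to treat monotone rules. If $f$ is non-decreasing then $|f(y)|<|y|$ for $y\ne0$. Choosing $x\in L$ and $i$ to maximise $|x_i|$ gives $x_i=f(y_i)$ with $|y_i|\le|x_i|$, so $x_i=0$. (This case is also covered by \cite[Theorem 3.4]{HJY}.) Otherwise $f$ is strictly decreasing on $[-z^*,1-z^*]$; write $f^{-1}$ for the inverse of this restriction. On an orbit in $L$ we have
\[x_i(\tau)=\int_0^\infty c_ie^{-c_is}f(y_i(\tau-s))\,ds,\]
so $x_i$ lies in the range of $f$. We may therefore define
\[V(x)=\tfrac12\langle x,Px\rangle-\sum_i\pi_i\int_0^{x_i}f^{-1}(s)\,ds.\]
Then $\dot V=\sum_i\pi_ic_i(y_i-f^{-1}(x_i))(f(y_i)-x_i)\le0$. Equality requires $x=f(Px)$, that is, $x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{oscillation}}

We make one community evolve much faster than the other two, and switch back and forth between two states. The slow communities trigger the switches, and the switching in turn keeps them apart. We first construct a sector function for which \eqref{ode} behaves in this way.

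\subsubsection{The vector field}

Let $P$ be obtained by normalising the rows of
\[W=\begin{pmatrix}1&1&1\\1&2&3\\1&3&5\end{pmatrix}.\]
This matrix is positive semidefinite, since $W=\one\one^{\top}+bb^{\top}$ with $b=(0,1,2)^{\top}$. For small $\eps>0$, set $\mu_1=1$ and solve the linear equations $\mu_i=\frac{\eps}{1-\eps}(\mu P)_i$ for $i=2,3$. The solution is positive and $O(\eps)$. Normalise $\mu$ and put $\nu=(\mu+\mu P)/2$. Then $c_2=c_3=\eps$ and $c_1=\frac34+O(\eps)\in[\frac12,1]$.

We use the coordinates
\[y_1=\tfrac13(x_1+x_2+x_3),\qquad\sigma=\tfrac13(x_2+x_3)-50,\qquad\omega=x_2-x_3-558.\]
In terms of these,
\[x_1=3(y_1-50-\sigma),\qquad y_2=\frac{y_1}2-9+\frac{9\sigma-\omega}{12},\qquad y_3=\frac{y_1}3-12+\frac{9\sigma-\omega}{9}.\]
Let $B$ be the box $13\le y_1\le41$, $|\sigma|\le0.2$, $|\omega|\le1$. Within $B$,
\begin{align*}
y_1\le15&\ \Longrightarrow\ y_2\in[-3,-1]\ \text{ and }\ y_3\in[-8,-6],\\
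y_1\ge39&\ \Longrightarrow\ y_2\in[10,12]\ \text{ and }\ y_3\in[\tfrac12,2].
\end{align*}

Choose a $C^1$ function $h$ on $[13,41]$ such that $h(54-y)=-h(y)$ and
\[h(13)=-0.2,\quad h(14)=\max_{[13,15]}h=0.1,\quad h\ge0\text{ on }[14,15],\quad h=0\text{ on }[15,39].\]
Prescribe $f$ on five disjoint intervals as follows:
\[\begin{array}{c|ccccc}
y&[-8,-6]&[-3,-1]&[\frac12,2]&[10,12]&[13,41]\\\hline
f(y)&196&754&-604&-46&3(y-50-h(y))
\end{array}\]
In each case $yf(y)<0$, so $f$ extends to a $C^1$ sector function which vanishes near $0$. It does not depend on $\eps$.

Consider a path which, while in $B$, satisfies \eqref{ode} up to an error of at most $\eps^2$. Throughout $B$ we have
\begin{equation}\label{fast}
\dot y_1=c_1\bigl(\sigma-h(y_1)\bigr)+O(\eps),\qquad\dot\sigma=O(\eps),\qquad\dot\omega=O(\eps).
\end{equation}
On the parts of $B$ where $y_1\le15$ or $y_1\ge39$, the table gives
\begin{equation}\label{slow}
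\dot\sigma=\eps\bigl(\pm\tfrac{800}3-\sigma\bigr)+O(\eps^2),\qquad\dot\omega=-\eps\omega+O(\eps^2),
\end{equation}
with the plus sign for $y_1\le15$ and the minus sign for $y_1\ge39$. The implied constants depend only on $f$.

\subsubsection{The oscillation}

\begin{lemma}\label{halfcycle}
Let $\eps$ be sufficiently small. Suppose that at some time such a path has $y_1\in[14,15]$, $\sigma\in[-0.12,-0.08]$ and $|\omega|\le\frac12$. Then it stays in the interior of $B$ until a time, at least $1/(2000\eps)$ later, at which $y_1=39$, $\sigma\in[0.08,0.12]$ and $|\omega|\le\frac12$.
\end{lemma}

\begin{proof}
As long as $y_1\le15$, \eqref{slow} gives $200\eps\le\dot\sigma\le300\eps$. It also gives $|\omega|\le\frac12e^{-\eps\tau}+O(\eps)$, where $\tau$ is the elapsed time. The path cannot reach $y_1=13$, since there $\sigma-h(y_1)\ge0.08$.

While $y_1\in[14,15]$ and $\sigma\le-0.07$, \eqref{fast} gives $\dot y_1\le-0.03$. So $y_1$ falls below $14$ in time $O(1)$, during which $\sigma$ changes by $O(\eps)$. It cannot return to $14$ before $\sigma$ reaches $0.09$, since until then $\sigma-h(14)\le-0.01$. This takes time at least $0.17/(300\eps)>1/(2000\eps)$.

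If $y_1$ has not reached $15$ by the time that $\sigma=0.11$, then from that moment $\dot y_1\ge0.004$, so it does so in a further time $O(1)$. Thus $y_1$ returns to $15$ with
\[0.09\le\sigma\le0.11+O(\eps),\qquad|\omega|\le\tfrac12e^{-1/2000}+O(\eps).\]
Finally, $\dot y_1\ge0.03$ while $y_1\in[15,39]$ and $\sigma\ge0.08$. So $y_1$ reaches $39$ in time $O(1)$, during which $\sigma$ and $\omega$ change by $O(\eps)$.
\end{proof}

The estimates \eqref{fast} and \eqref{slow} are invariant under $(y_1,\sigma)\mapsto(54-y_1,-\sigma)$, so the reflected form of Lemma \ref{halfcycle} also holds. Applying the two forms alternately shows that the path stays in $B$ for ever, and that $y_1$ takes both values $15$ and $39$ at arbitrarily large times.

\subsubsection{The structure and the rule}

Fix such an $\eps$, and with it $\mu$. For $\delta>0$, let $P^\delta$ be obtained by normalising the rows of $W^\delta=W+\delta\,\Id$, and put
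\[\nu^\delta=\tfrac12(\mu+\mu P^\delta),\qquad\alpha_{i,j}=\frac{W^\delta_{i,j}}{\nu^\delta_i\nu^\delta_j}.\]
Then $A$ is symmetric and positive definite with positive entries, and $\nu^\delta$ and $P^\delta$ solve \eqref{nu} for this structure. Take the rule from Lemma \ref{bernstein}, with $M$ large enough that $B$ lies inside the cube. For small $\delta$ and large $m$, its vector field differs on $B$ from the one just analysed by less than $\eps^2/2$.

Apply Lemma \ref{approx}(ii) with small $\eta$, at the point with $(y_1,\sigma,\omega)=(14.5,-0.1,0)$. With positive probability, $L$ lies in $B$ and contains points with $y_1=15$ and with $y_1=39$. On this event $Z^{(t)}$ does not converge, and $\liminf(Z^{(t)}_2-Z^{(t)}_3)\ge557/M$.\qed

\subsection{Proofs of Theorems \ref{weak} and \ref{rules}}

We return to the coordinates $z$. Since $\nu_i\ge\mu_i/2$, the matrix $P$ associated with $A_\theta$ tends to $\Id$ as $\theta\to0$. So the last statement of Theorem \ref{weak} follows from its two parts.

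\begin{proof}[Proof of Theorem \ref{weak}, part 1]
The function $R(z)-z$ is piecewise polynomial and changes sign from positive to negative at each $\zeta_i$. So, after decreasing $\eps$, we may assume that it is strictly decreasing on each interval $J_i=[\zeta_i-2\eps,\zeta_i+2\eps]$. Let $B=\prod_i[\zeta_i-\eps,\zeta_i+\eps]$. For small $\theta$ we have $P_{i,i}>\frac12$ and $(Pz)_i\in J_i$ for all $i$ and all $z\in B$, and $F$ points strictly inwards on the boundary of $B$. Hence $F$ has a zero $w$ in the interior of $B$.

Let $z\in B\setminus\{w\}$ and $x=z-w$, and take any $i$ with $|x_i|=\|x\|$. If $x_i>0$, then $0<(Px)_i\le x_i$, and so
\[R((Pz)_i)-w_i=R((Pz)_i)-R((Pw)_i)<(Px)_i\le x_i.\]
Thus $F_i(z)<0$. Similarly $F_i(z)>0$ if $x_i<0$. So $\|z-w\|$ strictly decreases along orbits in $B\setminus\{w\}$, and $w$ is asymptotically stable. Now apply Lemma \ref{stablezero}.
\end{proof}

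Let $a$ and $b$ be the smallest and largest values taken by any coordinate on $L$. The process synchronises exactly when $a=b$.

\begin{lemma}\label{range}
Suppose that $R$ has only one stable fixed point $z^*$, that $P$ is irreducible, and that $P_{i,i}\ge\kappa$ for all $i$, where $0<\kappa\le\frac12$. Almost surely, if $a<b$ then the following hold.
\begin{enumerate}[(i)]
\item If $a<z^*$, there is $u\in(a,\kappa a+(1-\kappa)b]$ with $R(u)\le a$.
\item If $b>z^*$, there is $v\in[\kappa b+(1-\kappa)a,b)$ with $R(v)\ge b$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we need only prove (i). Suppose instead that $R>a$ on the whole interval. Since $a<z^*$, we have $R(s)>s$ for all $s>a$ sufficiently close to $a$. Together with compactness, this shows that
\[R>a'\quad\text{on }[a',\kappa a'+(1-\kappa)b]\]
for every $a'>a$ sufficiently close to $a$. If $z\in L$ and $z_i=\min_jz_j=a'$, then $(Pz)_i$ lies in this interval, so $F_i(z)>0$. Hence $U=\{z\in L:\min_jz_j>a'\}$ satisfies $\Phi_1(\overline U)\subseteq U$. As $U\ne L$, Lemma \ref{approx}(i) shows that $U$ is empty. Letting $a'\to a$, we see that every $z\in L$ has a coordinate equal to $a$.

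Take $z\in L$ and any $i$ with $z_i=a$. Then $F_i(z)=0$, so $R((Pz)_i)=a$. Since $(Pz)_i\in[a,\kappa a+(1-\kappa)b]$, our supposition forces $(Pz)_i=a$. Thus $z_j=a$ whenever $P_{i,j}>0$, and irreducibility gives $z=a\one$. This holds for every $z\in L$, contradicting $a<b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}, part 2]
Suppose that $a<b$. By symmetry we may assume that $(a+b)/2\le z^*$. Then $R(u)\ge u>a$ for all $u\in(a,(a+b)/2]$, contradicting Lemma \ref{range} with $\kappa=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rules}]
Clearly (i) implies (ii). Assume (iii). If $R$ had two stable fixed points, taking $u$ just above the smaller and $v$ just below the larger would contradict (iii). So it has only one, $z^*$. Consider an irreducible structure with positive diagonal, and suppose that $a<b$. If $b\le z^*$, then $R(u)\ge u>a$ on $(a,b]$, contradicting Lemma \ref{range}. The case $a\ge z^*$ is symmetric. If $a<z^*<b$, Lemma \ref{range} gives $u,v\in(a,b)$ with $R(u)\le a$ and $R(v)\ge b$, contradicting (iii). This proves (i).

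Finally, suppose that $u$ and $v$ violate (iii). We show that (ii) fails. By part 1 of Theorem \ref{weak}, we may assume that $R$ has only one stable fixed point $z^*$. Then $v<z^*<u$, with $R(v)>u$ and $R(u)<v$. Some $v'\in(v,z^*)$ has $R(v')=u$, and so $R(R(v'))<v'$. Hence $R(R(z))-z$ changes sign from positive to negative at some $r\in[0,v')$. Put $r'=R(r)$, so that $R(r')=r$. We have $r'\ne r$, since otherwise every $z$ just above $r$ would satisfy $z\le R(z)<z^*$, and hence $R(R(z))\ge z$.

Take $\mu=(\frac12,\frac12)$ and $A=\begin{pmatrix}\theta&1\\1&\theta\end{pmatrix}$. For $\theta=0$ the vector field is
\[F(z)=\tfrac12\bigl(R(z_2)-z_1,\ R(z_1)-z_2\bigr).\]
We claim that $(r,r')$ has a compact convex neighbourhood $B$, disjoint from the diagonal, on whose boundary $F$ points strictly inwards.

Suppose first that $R\circ R$ is non-decreasing near $r$. Then it maps a small closed interval $I$ about $r$ into the interior of $I$. We take $B=I\times J$, where $J$ is a closed interval slightly larger than $R(I)$. This case includes $(r,r')=(0,1)$, since then $R$ is non-increasing near both points. As $0<R<1$ on $(0,1)$, the only remaining case is that $r,r'\in(0,1)$ and $R'(r)R'(r')\le0$. Then the Jacobian at $(r,r')$ has negative trace and positive determinant, and we take $B$ to be a small sublevel set of a quadratic Lyapunov function.

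For small $\theta>0$ the field still points strictly inwards on the boundary of $B$. So it has a zero $w$ in the interior of $B$, and for small $\eta$ no $\eta$-solution starting near $w$ leaves $B$. By Lemma \ref{approx}(ii), $L\subseteq B$ with positive probability, and on this event the process does not synchronise.
\end{proof}

\subsection{Proof of Proposition \ref{twocomm}}

We choose the rule so that every zero of $F$ is linearly unstable. Here $\nu=\mu$, $c_1=c_2=\frac12$ and
\[P=\frac14\begin{pmatrix}1&3\\3&1\end{pmatrix},\qquad P^{-1}=\frac12\begin{pmatrix}-1&3\\3&-1\end{pmatrix}.\]
Choose a $C^1$ function $g:[-\frac12,\frac12]\to[-\frac17,\frac17]$ with the following properties:
\begin{itemize}
\item $g(s)=-2s$ on $[0,\frac1{20}]$, and $g<0$ on $(0,\frac12]$;
\item $0\le g\le\frac1{20}$ on $[-\frac12,0]$;
\item the only negative solution of $g(s)=-s/2$ is $s=-\frac1{20}$, and $g'(-\frac1{20})=9$.
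\end{itemize}
The function $f(s)=\frac32g(s)-\frac12s$ satisfies $|f|<\frac12$ and $f'(0)<1$, and extends to a $C^1$ sector function on $\RR$. So Lemma \ref{bernstein} applies with $M=1$.

The stationary points of \eqref{ode} in $[-\frac12,\frac12]^2$ are given by $f(y)=P^{-1}y$, that is, by $g(y_1)=y_2$ and $g(y_2)=y_1$. A non-zero solution has a negative coordinate, say $y_1$. Then $y_2\in[0,\frac1{20}]$, so $y_1=-2y_2$ and $g(y_1)=-y_1/2$. The solutions are therefore $(0,0)$, $(-\frac1{20},\frac1{40})$ and $(\frac1{40},-\frac1{20})$. The Jacobian is
\[\frac34\begin{pmatrix}g'(y_1)&-1\\-1&g'(y_2)\end{pmatrix}P,\]
with determinant $\frac9{32}(1-g'(y_1)g'(y_2))$ and trace $\frac3{16}(g'(y_1)+g'(y_2)-6)$. At the origin the determinant is negative. At the other two points the derivatives are $9$ and $-2$, so the determinant and trace are both positive. All three points are non-degenerate. Hence, for large $m$, the field $F$ has exactly three zeros, all in $(0,1)^2$, and each has an eigenvalue with positive real part.

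We now use a theorem of Pemantle \cite[Theorem 1]{Pemantle}, in the following form. Suppose that
\[X^{(t+1)}-X^{(t)}=a_t\bigl(H(X^{(t)})+\xi^{(t+1)}\bigr)\]
in an affine space, where $a_t$ is deterministic and of order $1/t$, the $\xi^{(t)}$ are bounded martingale differences, and $H$ is $C^2$. Let $x$ be a zero of $H$ at which the Jacobian has an eigenvalue with positive real part. If $\EE((\xi^{(t+1)}\cdot e)^+\mid\cF_t)$ is bounded below by a positive constant for all unit tangent vectors $e$ whenever $X^{(t)}$ is near $x$, then $\PP(X^{(t)}\to x)=0$.

Let $X^{(t)}$ record the proportions of edge-ends having each of the four combinations of community and colour. It satisfies such a recursion with $a_t=1/(t+n_0+1)$ and $H$ smooth. The plane $Y=\nu$ is invariant for $H$, and on it $H$ agrees with $F$ in the coordinates $z$. So each zero of $F$ gives a zero of $H$ with the required eigenvalue.

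Near such a zero, each of the following four outcomes has probability bounded below: all $m$ neighbours are red vertices of community $1$, and the new vertex has a prescribed community and colour. This uses $0<p_m<1$. The differences between the four resulting increments span the tangent space. Thus $\EE(|\xi^{(t+1)}\cdot e|\mid\cF_t)$ is bounded below uniformly in $e$, and since the mean is zero, so is the expected positive part. Convergence to each of the three zeros therefore has probability zero, and almost surely no other limit is possible.\qed

\section{Examples}\label{sect:examples}

\subsection{Equal communities with symmetric interaction}

Let $N\ge2$, let $\mu$ be uniform, and let $A$ have diagonal entries $1$ and off-diagonal entries $\theta\ge0$. This structure is balanced, and $A$ is positive semidefinite exactly when $\theta\le1$. By Theorem \ref{symmetric}, every simple rule synchronises almost surely if $\theta\le1$, and some simple rule can give different limits if $\theta>1$. So the threshold known for two communities is the same for every $N$.

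\subsection{Directed cycles}

Let $N\ge3$, and let the only non-zero entries of $A$ be $\alpha_{i,i}=1$ and $\alpha_{i+1,i}=\theta>0$, with indices taken modulo $N$. If $\mu$ is uniform then so is $\nu$, and $P_{i,i}=1/(1+\theta)$. The chain induced on any two communities has determinant $(1-\theta)/(1+\theta)$. By Theorems \ref{criterion} and \ref{sufficient}, every simple rule synchronises almost surely if and only if $\theta\le1$. For $N=3$, the eigenvalue condition would instead predict $\theta\le2$.

Unlike the two-community criterion, the answer can depend on the sizes of the communities. Take $N=3$, $\theta=1$ and any $\mu$. Then
\[\det P^{\{i,i+1\}}=\frac{\nu_i}{\nu_i+\nu_{i+1}}-\frac{\nu_{i+2}}{\nu_{i+1}+\nu_{i+2}},\]
which has the sign of $\nu_i-\nu_{i+2}$. These three determinants are all non-negative only if $\nu$ is uniform. In that case $\mu$ is uniform too, since $2\nu=\mu(\Id+P)$ and $\Id+P$ is invertible. So for this matrix, every simple rule synchronises almost surely if and only if $\mu$ is uniform.

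\subsection{Rules with degenerate fixed points}

For $m=5$ and $(p_0,\ldots,p_5)=(0,\frac15,\frac3{10},\frac7{10},\frac45,1)$, we have
\[R(z)-z=z^2(1-z)^2(2z-1).\]
The fixed points $0$ and $1$ are stable, but neither is linearly stable. Theorem \ref{weak} shows that weakly interacting communities have different limits with positive probability.

For the rule with $m=3$ and $(p_0,\ldots,p_3)=(\frac14,0,1,1)$, considered in \cite[Section 5.4]{HJY}, we have
\[R(z)-z=\tfrac14(1-z)(1-3z)^2\ge0.\]
Condition (iii) of Theorem \ref{rules} holds. So although both $\frac13$ and $1$ are possible limits for a single community, this rule synchronises almost surely on every irreducible structure with positive diagonal, however weak the interaction.

\end{document}
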